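\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Dirichlet optimal control problems: regularity in Lipschitz domains and sharp error estimates in non-convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
The linear quadratic Dirichlet control problem with box constraints is studied in bounded Lipschitz domains of any dimension. The optimal control is shown to inherit the fractional smoothness of the unit normal, in spite of the singularities of the adjoint state. In every Lipschitz polytope, convex or not, the standard finite element approximation converges with order $1/2$ on quasi-uniform meshes and with order $1$ on graded meshes, which in three dimensions need only $O(h^{-3})$ elements. These orders do not depend on the angles, require no assumption on the active set, and are sharp.

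\section{Introduction}

When a Dirichlet datum is used as a control and is penalized in $L^2$, its optimal value is determined by the normal derivative of an adjoint state. This makes such problems very sensitive to the shape of the domain. We consider the model problem
\[
\mbox{(P)}\quad\left\{\begin{array}{l}
\displaystyle\min J(u)=\frac12\|Su-y_\Omega\|_{L^2(\Omega)}^2+\frac\nu2\|u\|_{L^2(\Gamma)}^2,\\[2mm]
u\in U_{ad}=\{u\in L^2(\Gamma):\ a\le u\le b\mbox{ a.e. on }\Gamma\},
\end{array}\right.
\]
in which $y=Su$ is the very weak solution of
\begin{equation}\label{state}
-\Delta y=0\mbox{ in }\Omega,\qquad y=u\mbox{ on }\Gamma .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded domain whose boundary $\Gamma$ is locally a Lipschitz graph, $a<b$ and $\nu>0$ are real numbers, and $y_\Omega\in L^q(\Omega)$ with $d<q\le\infty$. We ask how regular the optimal control $\bar u$ is in such a domain, and how fast its finite element approximations converge when $\Omega$ is a non-convex polyhedron. The optimal state and the adjoint state are called $\bar y$ and $\bar\varphi$. Smoothness is measured in the Besov spaces $B^s_{p,m}(\Gamma)$, $0<s<1$, which include $W^{s,p}(\Gamma)=B^s_{p,p}(\Gamma)$ and $H^s(\Gamma)=B^s_{2,2}(\Gamma)$.

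Casas and Raymond \cite{CR} obtained regularity results and error estimates in convex polygons. The unconstrained problem in these domains was analyzed further by May, Rannacher and Vexler \cite{MRV}, and smooth domains were treated by Deckelnick, G\"unther and Hinze \cite{DGH}. Our starting point is the paper \cite{AMPR15} by Apel, Mateos, Pfefferer and R\"osch, who discovered that the constraints regularize the problem in non-convex polygons. At a re-entrant corner, either the leading singular function is absent from $\bar\varphi$, or $\partial_n\bar\varphi$ has a pole which the bounds cut off. In both cases $\bar u$ is continuous. The same authors derived error estimates for polygons in \cite{AMPR18}; for locally refined meshes in the plane see \cite{AMPR19,PW}. Pfefferer and Vexler \cite{PV} reached convex polyhedra. For $y_\Omega\in H^1(\Omega)$ and largest edge angle $\omega<\pi$, they prove every order below $\min\{1,\pi/\omega-1/2\}$, and order one up to a logarithm if $\omega<2\pi/3$. We know of no published error estimate for (P) in non-convex polyhedra, and of no regularity theory in general Lipschitz domains.

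The arguments for non-convex polygons use that $\bar\varphi$ has finitely many singular terms, each with a scalar coefficient. Along a re-entrant edge the coefficient is a function. It may change sign or vanish on a complicated set, and edges interact with vertices. In a Lipschitz domain there is no expansion at all.

Section \ref{sec:2} provides a substitute. We show that one singular function, the Green function, suffices in every Lipschitz domain: in each ball centered on $\Gamma$, the subtraction of a suitable multiple of it leaves a remainder with small mean square gradient (Theorem \ref{T:dec}). The proof rests on the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. As a consequence, $\bar\varphi$ behaves like a harmonic function of one sign wherever its gradient is large. This leads to estimates for $\partial_n\bar\varphi$ \emph{relative} to $1+|\partial_n\bar\varphi|$, and the projection onto $[a,b]$ turns relative estimates into absolute ones.

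In Section \ref{sec:3} we apply this idea to oscillations. If $n$ is the outer unit normal, we find (Corollary \ref{C:besov})
\[
n\in B^s_{p,m}(\Gamma)\ \Longrightarrow\ \bar u\in B^s_{p,m}(\Gamma)
\qquad(2\le p\le q,\quad 0<s<1-1/q),
\]
without any restriction on the Lipschitz constant. This is a counterpart, for positive smoothness and for solutions which change sign, of the theorems of Dahlberg \cite{Da} and of Jerison and Kenig \cite{JKvmo} on the Poisson kernel. Besov conditions on the normal were used for a different problem by Cruz and Tolsa \cite{CT}. In Section \ref{sec:4} we apply the same idea to the discretization error. For H\"older continuous $y_\Omega$, every Lipschitz polytope and meshes with grading parameter $\mu\in(0,1]$, $\mu\neq1/2$, we prove (Theorem \ref{T:fem})
\[
\|\bar u-\bar u_h\|_{L^2(\Gamma)}+\|\bar y-\bar y_h\|_{L^2(\Omega)}\le Ch^{\min\{1,\,1/(2\mu)\}} .
\]
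In particular, first order convergence is achieved with $O(h^{-3})$ elements in every Lipschitz polyhedron. Section \ref{sec:5} explains in which sense both results are sharp.

The oscillation estimate of Section \ref{sec:3} uses only the projection formula for $\bar u$ and the fact that $\bar\varphi\in H^1_0(\Omega)$ has its Laplacian in $L^q(\Omega)$. It therefore applies to other state equations and cost functionals whose optimality systems have these two features.

\section{Notation and basic results for the Poisson equation}\label{sec:2}

Let $\delta$ be the distance to $\Gamma$, and put $\Omega(x,r)=\Omega\cap B(x,r)$ and $\Gamma(x,r)=\Gamma\cap B(x,r)$. We write $\|\cdot\|_E$ and $(\cdot,\cdot)_E$ for the norm and the scalar product of $L^2(E)$. Functions on $\Omega$ are extended by zero. All radii are bounded by a fixed number which depends only on $\Omega$. The constants $C$ never depend on points, radii or mesh sizes, and $A\simeq B$ means $C^{-1}B\le A\le CB$.

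There are $L,r_0>0$ such that, in suitable coordinates $\xi=(\xi',\xi_d)$ with origin at any given $x\in\Gamma$,
\begin{equation}\label{chart}
\Omega(x,r_0)=\{\xi:\ |\xi|<r_0,\ \xi_d>\psi(\xi')\},\qquad\psi(0)=0,\quad|\nabla\psi|\le L .
\end{equation}
Hence, for some $\kappa\in(0,1)$, the domain occupies at most the fraction $1-\kappa$ of each sphere $\partial B(x,r)$ with $x\in\Gamma$ and $r<r_0$. For $f\in L^2(\Omega)$ let $z_f\in H^1_0(\Omega)$ solve $-\Delta z_f=f$. We use the scaled quantities
\[
[v]_{x,r}=r^{-d/2}\|\nabla v\|_{\Omega(x,r)},\qquad F(x,r)=r^{1-d/2}\|f\|_{\Omega(x,r)} .
\]

Three classical tools will be needed. The first is Hardy's inequality $\|v/\delta\|_\Omega\le C\|\nabla v\|_\Omega$ for $v\in H^1_0(\Omega)$. The second is the Rellich--Ne\v cas estimate \cite[Theorem 4.24]{McL}, in localized and scaled form. If $v\in H^1(\Omega)$ has its trace in $H^1(\Gamma)$ and $-\Delta v=f\in L^2(\Omega)$, then for $x\in\Gamma$
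\begin{equation}\label{rellich}
r^{\frac{1-d}2}\|\partial_nv\|_{\Gamma(x,r)}\le C\Big(r^{\frac{1-d}2}\|\nabla_\Gamma v\|_{\Gamma(x,2r)}+[v]_{x,2r}+F(x,2r)\Big).
\end{equation}

The third tool is the boundary Harnack principle with its usual companions, the Carleson estimate and the H\"older decay at the boundary; see \cite{JKnta} or \cite[Chapter 11]{CS}. Let $G$ be the Green function of $\Omega$ with a fixed pole, and set
\[
w=\min\{G,1\}\in H^1_0(\Omega),\qquad W(x,r)=\sup_{\Omega(x,r)}w .
\]
We take $r_0$ so small that $w$ is harmonic where $\delta<r_0$. There is $\alpha_0>0$ such that, for $x\in\Gamma$ and $r\le R$,
\begin{equation}\label{W}
r[w]_{x,r}\simeq W(x,r)\simeq W(x,2r),\qquad W(x,r)\le C(r/R)^{\alpha_0}W(x,R).
\end{equation}
If $v\in H^1(\Omega(x,R))$ is harmonic and vanishes on $\Gamma(x,R)$, then $|v|\le CR[v]_{x,R}$ in $\Omega(x,3R/4)$. The boundary Harnack principle, applied to a harmonic majorant of $|v|$, then gives
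\begin{equation}\label{bhp}
|v|\le C\,\frac{[v]_{x,R}}{[w]_{x,R}}\,w\quad\mbox{in }\Omega(x,R/2).
\end{equation}

Our first lemma is a local version of a result of Savar\'e \cite{Sa}, and the proof is his translation argument.

\begin{lemma}\label{L:strip}
Let $f\in L^2(\Omega)$, $z=z_f$, $x\in\bar\Omega$, and let $e\in\R^d$ satisfy $|e|\le\min\{t,r\}$. Then
\[
\|\nabla z(\cdot+e)-\nabla z\|_{B(x,r)}^2+\|\nabla z\|_{B(x,r)\cap\{\delta<t\}}^2
\le C\,\frac tr\Big(\|\nabla z\|_{B(x,2r)}^2+r^2\|f\|_{B(x,2r)}^2\Big).
\]
\end{lemma}
\begin{proof}
We may suppose that $t/r$ is small. At a distance comparable to $r$ from $\Gamma$, interior $H^2$ regularity applies. By a covering argument, it remains to estimate $v=\zeta z$, where $\zeta$ is a cut-off function at a scale comparable to $r$, supported in $B(x,2r)$ and well inside a chart \eqref{chart}. By Poincar\'e's inequality, $\|\nabla v\|_\Omega^2+r^2\|\Delta v\|_\Omega^2$ is bounded by a multiple of the bracket on the right.

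If $e_d>L|e'|$ and $|e|\le Ct$, then $v_e=v(\cdot-e)$ belongs to $H^1_0(\Omega)$ and has the same Dirichlet integral as $v$. Therefore
\[
\|\nabla(v-v_e)\|_{\R^d}^2=2(\nabla v,\nabla(v-v_e))_\Omega=-2(\Delta v,v-v_e)_\Omega\le2|e|\,\|\Delta v\|_\Omega\|\nabla v\|_\Omega .
\]
Every vector of length at most $t$ is a difference of two such vectors, which proves the bound for the first term. For the second one, take $e=Cte_d$ with $C$ so large that $v_e=0$ where $\delta<t$.
\end{proof}

The next lemma says that a harmonic function decays faster than linearly once its positive and negative parts have been balanced.

\begin{lemma}\label{L:acf}
Let $x\in\Gamma$ and $2r\le R\le r_0$. If $v\in H^1(\Omega(x,R))$ is harmonic and vanishes on $\Gamma(x,R)$, then there is $c\in\R$ with
\[
[v-cw]_{x,r}\le C(r/R)^\kappa[v]_{x,R}.
\]
\end{lemma}
\begin{proof}
We put $x=0$ and omit it from the notation. By \eqref{bhp}, $|v|\le c^*w$ in $\Omega(0,r)$ with $c^*=C[v]_R/[w]_R$. The function $c\mapsto[(v-cw)^+]_r-[(v-cw)^-]_r$ is continuous, nonnegative at $-c^*$ and nonpositive at $c^*$. Let $c\in[-c^*,c^*]$ be a zero. Since $[v-cw]_R\le C[v]_R$, we may replace $v$ by $v-cw$ and suppose that $[v^+]_r=[v^-]_r>0$.

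The functions $v^\pm$ are continuous and subharmonic in $B(0,R)$. Following \cite{ACF}, consider
\[
I_\pm(t)=\int_{|\xi|<t}|\nabla v^\pm|^2|\xi|^{2-d}\,d\xi .
\]
Integration by parts gives the two standard inequalities (see \cite[Section 5]{ACF} or \cite[Chapter 12]{CS})
\[
I_\pm(R/2)\le CR^2[v]_R^2,\qquad
I_\pm(t)\le t^{2-d}\int_{|\xi|=t}\Big(v^\pm\partial_rv^\pm+\frac{d-2}{2t}(v^\pm)^2\Big)\quad\mbox{for a.e. }t .
\]
Let $s_\pm(t)$ be the fraction of the sphere $|\xi|=t$ on which $v^\pm>0$, and let $\lambda_\pm=2(1-s_\pm)$. Friedland and Hayman \cite{FH} proved that an open subset of the unit sphere with relative measure $s$ has first Dirichlet eigenvalue at least $\lambda(\lambda+d-2)$, where $\lambda=2(1-s)$. Thus
\[
tI_\pm'(t)\ge t^{3-d}\int_{|\xi|=t}\Big((\partial_rv^\pm)^2+\frac{\lambda_\pm(\lambda_\pm+d-2)}{t^2}(v^\pm)^2\Big)\ge2\lambda_\pm I_\pm(t).
\]
As $s_++s_-\le1-\kappa$, we have $\lambda_++\lambda_-\ge2+2\kappa$, so $t^{-4-4\kappa}I_+(t)I_-(t)$ is nondecreasing. Since $I_\pm(r)\ge r^2[v^\pm]_r^2=r^2[v]_r^2/2$, we obtain $r^4[v]_r^4\le C(r/R)^{4+4\kappa}R^4[v]_R^4$.
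\end{proof}

\begin{theorem}\label{T:dec}
Let $f\in L^q(\Omega)$, $q>d$, and $\gamma=\min\{\kappa/2,1-d/q\}$. For all $x\in\Gamma$ and $r>0$ there is a number $c_{x,r}$ such that
\[
[z_f-c_{x,r}w]_{x,r}\le Cr^\gamma\|f\|_{L^q(\Omega)} .
\]
\end{theorem}
\begin{proof}
Let $c_{x,r}$ minimize the left-hand side, and call the minimum $A(r)$. For $R\le r_0$ let $z\in H^1_0(\Omega(x,R))$ solve $-\Delta z=f$ in $\Omega(x,R)$. Then $[z]_{x,R}\le CF(x,R)\le CR^\gamma\|f\|_{L^q(\Omega)}$. Lemma \ref{L:acf}, applied to $z_f-c_{x,R}w-z$, yields for $\tau\le1/2$
\[
A(\tau R)\le C\tau^\kappa A(R)+C\tau^{-d/2}R^\gamma\|f\|_{L^q(\Omega)} .
\]
Fix $\tau$ with $C\tau^\kappa\le\tau^\gamma/2$. The assertion is clear for $r\ge\tau r_0$, and it follows for smaller radii by induction.
\end{proof}

At a re-entrant corner of a polygon, $w$ behaves like the first singular function $r^\lambda\sin(\lambda\vartheta)$, and the theorem reflects the inequality $2\lambda>1$ for the second exponent, which was exploited in \cite{AMPR15}. We will often use the theorem through the quantity
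\[
N(x,r)=1+[z_f]_{x,r}.
\]

\begin{corollary}\label{C:N}
For $x\in\Gamma$, and with constants depending on an upper bound for $\|f\|_{L^q(\Omega)}$,
\begin{equation}\label{N}
N(x,2r)\simeq N(x,r),\qquad\sum_{k\ge0}N(x,2^kr)\,\frac{W(x,r)}{W(x,2^kr)}\le CN(x,r).
\end{equation}
The sum extends over the radii $2^kr$ below our fixed bound.
\end{corollary}
\begin{proof}
Let the index $k$ refer to the radius $R_k=2^kr$. By Theorem \ref{T:dec}, the quantities $[z_f-c_kw]_k$ and $[z_f-c_{k+1}w]_k$ are bounded. With \eqref{W} we get $N_1\le C+C|c_1|[w]_0\le CN_0$, while $N_0\le2^{d/2}N_1$ is trivial. We also get $|c_0|\le CN_0R_0/W_0$ and $|c_{k+1}-c_k|\le CR_k/W_k$. Since $N_k\le C+C|c_k|W_k/R_k$, it follows that
\[
N_k\frac{W_0}{W_k}\le C2^{-k}N_0+C\sum_{i=0}^k2^{i-k}\frac{W_0}{W_i}.
\]
Now sum over $k$ and use $W_0/W_i\le C2^{-\alpha_0i}$.
\end{proof}

The first relation implies $N(x,r)\simeq N(x',r')$ whenever $r\simeq r'$ and $|x-x'|\le Cr$.

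\section{Regularity results for the control problem}\label{sec:3}

By \eqref{rellich}, $\|\partial_nz_f\|_\Gamma\le C\|f\|_\Omega$. Hence the transposition formula
\[
(Su,f)_\Omega=-(u,\partial_nz_f)_\Gamma\qquad\forall f\in L^2(\Omega)
\]
defines a bounded operator $S:L^2(\Gamma)\to L^2(\Omega)$. For $u\in H^{1/2}(\Gamma)$ it gives the variational solution of \eqref{state}. The optimality system has the same form as in \cite{CR,AMPR15}. We abbreviate $\Pi(s)=\proj_{[a,b]}(s/\nu)$.

\begin{lemma}\label{L:opt}
Problem (P) has exactly one solution, and it is characterized by
\[
\bar y=S\bar u,\qquad f=\bar y-y_\Omega,\qquad\bar\varphi=z_f,\qquad g=\partial_n\bar\varphi,\qquad\bar u=\Pi(g).
\]
Moreover, $a\le\bar y\le b$, so that $f\in L^q(\Omega)$.
\end{lemma}
\begin{proof}
The functional is continuous and strongly convex, and $J'(\bar u)v=(\nu\bar u-g,v)_\Gamma$. This gives the first part. For the second one, approximate $\bar u$ in $L^2(\Gamma)$ by Lipschitz functions with values in $[a,b]$ and use the maximum principle.
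\end{proof}

From now on $f$ and $g$ have this meaning, and $F$ and $N$ are formed with this $f$. Constants may depend on $a,b,\nu,q$ and on an upper bound for $\|y_\Omega\|_{L^q(\Omega)}$. The function $\Pi$ is bounded and Lipschitz, and $\Pi(s)=\Pi(s')$ if $|s'|$ is large and $|s-s'|\le|s'|/2$. Therefore
\begin{equation}\label{Pi}
|\Pi(s)-\Pi(s')|\le C\min\Big\{1,\frac{|s-s'|}{1+|s'|}\Big\}\qquad\forall s,s'\in\R .
\end{equation}

Fix $x\in\Gamma$ and the chart \eqref{chart}. We flatten the boundary by setting $\hat v(\xi)=v(\xi',\xi_d+\psi(\xi'))$, and we write $\hat\varphi$ for the transform of $\bar\varphi$. The Laplacian becomes $\dv(A\nabla\,\cdot\,)$ with the uniformly elliptic matrix
\[
A=\mathcal A(\nabla\psi),\qquad\mathcal A(P)=\begin{pmatrix}I&-P\\-P^T&1+|P|^2\end{pmatrix}.
\]
Let $\Lambda=1+L$ and $r\le r_1=r_0/(2\Lambda)$. Denote by $\av v_r$ the root mean square of $|\nabla v|$ over the half ball $B_r^+=\{|\xi|<r,\ \xi_d>0\}$, so that
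\[
C^{-1}[v]_{x,r/\Lambda}\le\av{\hat v}_r\le C[v]_{x,\Lambda r}.
\]
Let $P_r$ be the mean of $\nabla\psi$ over $\{|\xi'|<r\}$, and let $\beta(r)$ be the root mean square of $|\nabla\psi-P_r|$ over the same set.

\begin{lemma}\label{L:lin}
There is $C_0=C_0(d,L)$, and for every $\tau\in(0,1/4)$ there is $\varepsilon_\tau>0$, with the following property. Suppose that $\beta(r)\le\varepsilon_\tau$ and that $v\in H^1(B_r^+)$ solves $\dv(A\nabla v)=0$ and vanishes for $\xi_d=0$. Then there is $\lambda\in\R$ such that
\[
|\lambda|\le C_0\av v_r,\qquad\av{v-\lambda\xi_d}_{\tau r}\le C_0\tau\av v_r,
\]
and, if $v\ge0$, also $\av v_{r/4}\le C_0\lambda+\tau\av v_r$.
\end{lemma}
\begin{proof}
Scale to $r=1$ and $\av v_1=1$. If $A$ is constant, take $\lambda=\partial_dv(0)$. The $C^2$ estimate at a flat boundary gives the first two inequalities with some constant $C_0/2$. If $v\ge0$, comparison with the solution $\xi_d$ by the boundary Harnack principle gives $v\le C\lambda\xi_d$ in $B^+_{1/2}$. Then $\av v_{1/4}\le C_0\lambda$ by Caccioppoli's inequality.

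Suppose that, for this $C_0$ and some $\tau$, there are counterexamples $A_k,v_k$ with $\beta_k(1)\to0$. Along a subsequence, $A_k$ converges a.e. to a constant matrix $A_\infty=\mathcal A(P)$, and $v_k$ converges weakly in $H^1(B_1^+)$ to a solution $v$ of the limit equation. Since
\[
\dv(A_k\nabla(v_k-v))=\dv((A_\infty-A_k)\nabla v),
\]
Caccioppoli's inequality shows that the convergence is strong in $H^1(B^+_{1/2})$. Hence $v_k$ satisfies the assertion with $\lambda=\partial_dv(0)$ for large $k$, which is a contradiction.
\end{proof}

Let $\lambda_r$ be the mean of $\partial_d\hat\varphi$ over $B_r^+$, and define
\[
E(r)=\av{\hat\varphi-\lambda_r\xi_d}_r=\min_\lambda\av{\hat\varphi-\lambda\xi_d}_r,\qquad
M(r)=1+\av{\hat\varphi}_r,\qquad D(r)=\beta(r)+F(x,\Lambda r).
\]
Clearly $\max\{|\lambda_r|,E(r)\}\le M(r)\le1+|\lambda_r|+E(r)$. For positive solutions of homogeneous equations, the decay of such an excess divided by the energy was proved by David, Li and Mayboroda \cite{DLM}. Positivity serves there to bound the energy from below on the smaller scale. Theorem \ref{T:dec} allows us to do without it.

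\begin{lemma}\label{L:decay}
For every $\theta\in(0,1)$ there are $\tau\in(0,1/4)$ and $C$ such that
\[
\frac{E(\tau r)}{M(\tau r)}\le\tau^\theta\frac{E(r)}{M(r)}+CD(r)\qquad\mbox{for all }r\le r_1 .
\]
\end{lemma}
\begin{proof}
In this proof, constants depending on $\tau$ are written $C_\tau$. The left-hand side is at most one, so we may suppose that $D(r)$ is as small as we wish in terms of $\tau$.

Let $v$ vanish for $\xi_d=0$ and solve $-\dv(A\nabla v)=\hat f+\dv V$ in $B_r^+$. Put $Z=F(x,\Lambda r)+r^{-d/2}\|V\|_{B_r^+}$. The solution $v_0\in H^1_0(B_r^+)$ of the same equation satisfies $\av{v_0}_r\le CZ$. Lemma \ref{L:lin} for $v-v_0$ provides $\lambda$ with
\begin{equation}\label{step}
|\lambda|\le C(\av v_r+Z),\qquad\av{v-\lambda\xi_d}_{\tau r}\le C\tau\av v_r+C_\tau Z .
\end{equation}
For $v=\hat\varphi-\lambda_r\xi_d$ we can take $V=\lambda_r(A-\mathcal A(P_r))e_d$, and we obtain
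\begin{equation}\label{Estep}
E(\tau r)\le C\tau E(r)+C_\tau M(r)D(r).
\end{equation}

We claim that $M(r)\le CM(\tau r)$ for small $\tau$, with $C$ independent of $\tau$. By Theorem \ref{T:dec} there is $c$ with $\av{\hat\varphi-c\hat w}_r\le C$. From \eqref{step} with $V=0$ we infer that $\av{\hat\varphi-c\hat w}_{\tau r}\le C+C_\tau D(r)\le C$. Next, \eqref{W} and Lemma \ref{L:lin} for $\hat w\ge0$ give
\[
\av{\hat w}_r\le C\av{\hat w}_{r/4}\le C\lambda+C\tau\av{\hat w}_r\le C\av{\hat w}_{\tau r}+C\tau\av{\hat w}_r ,
\]
and the last term can be absorbed. The claim follows, because
\[
M(r)\le C+|c|\av{\hat w}_r\le C+C|c|\av{\hat w}_{\tau r}\le CM(\tau r).
\]
Finally, divide \eqref{Estep} by $M(\tau r)$, use the claim, and fix $\tau$ with $C\tau\le\tau^\theta$.
\end{proof}

For a scalar or vector function $u$ on $\Gamma$ we measure the oscillation by
\[
\osc(u;x,r)=\min_c\,r^{\frac{1-d}2}\|u-c\|_{\Gamma(x,r)} .
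\]

\begin{theorem}\label{T:osc}
Let $\Omega$ be a bounded Lipschitz domain, $y_\Omega\in L^q(\Omega)$ with $q>d$, and $0<\theta<1$. Then, for all $x\in\Gamma$ and $r\le r_0$,
\begin{equation}\label{osc}
\osc(\bar u;x,r)\le Cr^\theta\Big(1+\int_r^{r_0}\big(\osc(n;x,t)+F(x,t)\big)\frac{dt}{t^{1+\theta}}\Big).
\end{equation}
\end{theorem}
\begin{proof}
For $r\le r_1$ consider $v=\bar\varphi-\lambda_r(\xi_d-P_r\cdot\xi')$ in $\Omega$. It satisfies $-\Delta v=f$ and
\[
\hat v=\hat\varphi-\lambda_r\xi_d-\lambda_r(\psi-P_r\cdot\xi').
\]
Hence $[v]_{x,r/\Lambda}\le C(E(r)+|\lambda_r|\beta(r))$ and $|\nabla_\Gamma v|\le|\lambda_r||\nabla\psi-P_r|$. Since $n=(\nabla\psi,-1)/\sqrt{1+|\nabla\psi|^2}$, the constant $\bar g=-\lambda_r\sqrt{1+|P_r|^2}$ satisfies
\[
|g-\bar g|\le|\partial_nv|+C|\lambda_r||\nabla\psi-P_r| .
\]
Now \eqref{rellich} gives
\[
r^{\frac{1-d}2}\|g-\bar g\|_{\Gamma(x,r/(2\Lambda))}\le C\big(E(r)+(1+|\lambda_r|)D(r)\big).
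\]
We apply \eqref{Pi} with $s'=\bar g$ and use $M\le1+|\lambda_r|+E$ to get
\begin{equation}\label{oscE}
\osc\Big(\bar u;x,\frac r{2\Lambda}\Big)\le C\min\Big\{1,\frac{E(r)}{1+|\lambda_r|}\Big\}+CD(r)\le C\frac{E(r)}{M(r)}+CD(r).
\end{equation}
Let $k$ be the largest integer with $\tau^{-k}r\le r_1$. By iteration of Lemma \ref{L:decay}, the right-hand side of \eqref{oscE} is at most
\[
C\tau^{k\theta}+C\sum_{i=0}^k\tau^{i\theta}D(\tau^{-i}r).
\]
In the chart, $\nabla\psi$ is a Lipschitz function of $n$. Therefore $D(R)\le C(\osc(n;x,t)+F(x,t))$ for $\Lambda R\le t\le2\Lambda R$, and the sum can be replaced by the integral in \eqref{osc}. This proves \eqref{osc} for radii up to $r_1/(2\Lambda)$. For larger radii it is trivial.
\end{proof}

\begin{corollary}\label{C:besov}
Let $2\le p\le q$, $1\le m\le\infty$ and $0<s<1-1/q$. If the components of $n$ belong to $B^s_{p,m}(\Gamma)$, then
\[
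\|\bar u\|_{B^s_{p,m}(\Gamma)}\le C\big(1+\|n\|_{B^s_{p,m}(\Gamma)}\big).
\]
In particular, $n\in H^s(\Gamma)$ implies $\bar u\in H^s(\Gamma)$ and $\bar y\in H^{s+1/2}(\Omega)$.
\end{corollary}
\begin{proof}
For $p\ge2$, an equivalent norm of $B^s_{p,m}(\Gamma)$ is the sum of $\|u\|_{L^p(\Gamma)}$ and the norm of $r^{-s}\|\osc(u;\cdot,r)\|_{L^p(\Gamma)}$ in $L^m((0,r_0),dr/r)$; apply \cite[Theorem 3.5.1]{Tr} in the charts. H\"older's inequality and Fubini's theorem give
\[
\|F(\cdot,t)\|_{L^p(\Gamma)}\le C\|F(\cdot,t)\|_{L^q(\Gamma)}\le Ct^{1-1/q}\|f\|_{L^q(\Omega)} .
\]
Choose $\theta\in(s,1)$ and take the $L^p(\Gamma)$ norm of \eqref{osc}. The first assertion follows, since the operator $\phi\mapsto\int_r^{r_0}(r/t)^{\theta-s}\phi(t)\,dt/t$ is bounded in $L^m(dr/r)$. For the state, recall that $S$ maps $H^s(\Gamma)$ into $H^{s+1/2}(\Omega)$ for $0<s<1$, see \cite[Theorem 5.1]{JK95}.
\end{proof}

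\begin{remark}
The value $s=1/2$ is always allowed, so the optimal state is a variational solution whenever $n\in H^{1/2}(\Gamma)$. A bounded function of bounded variation lies in $B^{1/2}_{2,\infty}$. Hence $\bar u\in B^{1/2}_{2,\infty}(\Gamma)$ in every Lipschitz domain whose normal has bounded variation, for instance in curved polyhedra of any dimension. The bounds on the control are essential: in the L-shaped domain the unconstrained control has in general an $r^{-1/3}$ singularity \cite[Section 5]{AMPR15}, and then it does not belong to $H^{1/6}(\Gamma)$.
\end{remark}

\section{Error estimates in polytopes}\label{sec:4}

In this section the Lipschitz domain $\Omega$ is a polytope, that is, $\bar\Omega$ is a finite union of simplices. Let $\Sigma$ be the set of points near which $\Gamma$ is not flat (the edges and vertices if $d=3$), and let $\varrho$ be the distance to $\Sigma$. The set $\{\varrho<t\}$ has volume at most $Ct^2$, and its intersection with $\Gamma$ has surface measure at most $Ct$. By \eqref{chart} there is $c_0>0$ such that $\Omega(x,4c_0\varrho(x))$ is a half ball of radius at most $\min\{r_0,\varrho(x)\}$ for every $x\in\Gamma\setminus\Sigma$. We fix $\alpha\in(0,1)$ and measure the data in the norm
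\[
\|v\|_*=\|v\|_{L^\infty(\Omega)}+\sup_{\xi,\tilde\xi\in\Omega,\ \xi\ne\tilde\xi}\varrho(\xi)^\alpha\,\frac{|v(\xi)-v(\tilde\xi)|}{|\xi-\tilde\xi|^\alpha},
\]
which is finite for every $v\in C^{0,\alpha}(\bar\Omega)$.

\begin{lemma}\label{L:flat}
If $y_\Omega\in L^\infty(\Omega)$, then $\|\bar y\|_*\le C$. If $\|y_\Omega\|_*<\infty$, then for all $x\in\Gamma\setminus\Sigma$
\begin{equation}\label{flat}
N(x,\varrho(x))+\varrho(x)\|\nabla^2\bar\varphi\|_{L^\infty(\Omega(x,c_0\varrho(x)))}\le C(1+|g(x)|).
\end{equation}
The constants depend on $y_\Omega$ only through an upper bound for the respective norm.
\end{lemma}
\begin{proof}
Let $r=c_0\varrho(x)$. By Theorem \ref{T:dec}, $\bar\varphi=cw+v$ with $[v]_{x,4r}\le C$. Since $\Delta v$ is bounded, the gradient estimate in a half ball gives $|\partial_nv(x)|\le C$. Comparing $w$ with the distance to the flat boundary, we get $[w]_{x,4r}\le C|\partial_nw(x)|$. Thus
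\[
N(x,4r)\le C+C|c\,\partial_nw(x)|\le C(1+|g(x)|).
\]
The $C^{1,\alpha}$ estimate shows that $|g(x')-g(x)|\le CN(x,4r)(|x'-x|/r)^\alpha$ for $x'\in\Gamma(x,r)$. By \eqref{Pi},
\[
|\bar u(x')-\bar u(x)|\le C\big(|x'-x|/\varrho(x)\big)^\alpha ,
\]
and this is trivially true for the other $x'\in\Gamma\setminus\Sigma$. The bounded harmonic function $\bar y$ attains these values continuously on $\Gamma\setminus\Sigma$, as one sees by approximating $\bar u$, locally uniformly on this set, by uniformly bounded Lipschitz functions. The H\"older estimates in balls and half balls now yield $\|\bar y\|_*\le C$. If $\|y_\Omega\|_*$ is finite, then $\|f\|_*\le C$, and Schauder's estimate gives $r\|\nabla^2\bar\varphi\|_{L^\infty(\Omega(x,r))}\le CN(x,4r)$.
\end{proof}

For the rest of the section we suppose that $\|y_\Omega\|_*<\infty$. Fix $\mu\in(0,1]$, $\mu\ne1/2$. For small $h>0$ we take conforming, shape regular simplicial meshes whose elements $T$ have diameters
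\begin{equation}\label{mesh}
h_T\simeq H+h\varrho(\xi)^{1-\mu}\quad\forall\xi\in T,\qquad\mbox{where }H=h^{\min\{2,1/\mu\}} .
\end{equation}
These are quasi-uniform meshes if $\mu=1$, and the usual isotropic graded meshes if $1/2<\mu<1$. If $\mu<1/2$, the usual grading is stopped at the size $h^2$. The relative mesh size at a distance $t\ge H$ from $\Sigma$ is $\eta(t)=H/t+ht^{-\mu}$. With $\sigma=|1-2\mu|$, the definition of $H$ gives
\begin{equation}\label{eta}
\eta(t)\le2(H/t)^\mu,\qquad t\eta(t)^2\le2H\big((H/t)^\sigma+t^\sigma+H/t\big)\qquad(t\ge H).
\end{equation}

Let $Y_h$ be the space of continuous piecewise linear functions, $Y_{0,h}=Y_h\cap H^1_0(\Omega)$, and let $U_h$ be the space of traces of $Y_h$. The discrete harmonic extension $S_hu_h\in Y_h$ of $u_h\in U_h$ has the trace $u_h$ and satisfies $(\nabla S_hu_h,\nabla v_h)_\Omega=0$ for all $v_h\in Y_{0,h}$. As in \cite{CR,AMPR18}, the discrete problem is
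\[
(\mathrm P_h)\qquad\min_{u_h\in U_h\cap U_{ad}}\ \frac12\|S_hu_h-y_\Omega\|_\Omega^2+\frac\nu2\|u_h\|_\Gamma^2 .
\]
Its unique solution is $\bar u_h$, and $\bar y_h=S_h\bar u_h$. We denote by $R_h$ the Ritz projection and by $I_h$ the Scott--Zhang interpolant \cite{SZ}, both from $H^1_0(\Omega)$ to $Y_{0,h}$. The main task is to bound
\[
e_h=\bar\varphi-R_h\bar\varphi
\]
by the \emph{local} size of $\nabla\bar\varphi$. We must exclude that a strong singularity on one part of $\Sigma$ pollutes the approximation on another part, where the constraints are inactive.

Let $K$ be a large number, suppose that $KH\le1$, and put $\ell=\varrho+KH$. Until $K$ is fixed in Lemma \ref{L:poll}, the constants do not depend on it. By Vitali's lemma we can cover $\bar\Omega$ with finitely many balls
\[
B_j=B(x_j,c_1\ell_j),\qquad x_j\in\bar\Omega,\quad\ell_j=\ell(x_j),
\]
such that the balls $\frac15B_j$ are disjoint. We sort them into the layers
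\[
\J_t=\{j:\ t\le\ell_j<2t\},\qquad t=KH,\,2KH,\,4KH,\dots
\]
Sums over $t$ run over the nonempty layers. Within a layer, any fixed dilates of the balls have bounded overlap. We choose $c_1\le1/100$ so small that $\Gamma\cap8B_j$ is flat or empty if $\ell_j\ge2KH$. Let $x_j^*\in\Sigma$ be a point closest to $x_j$, and define
\[
N_j=N(x_j^*,\ell_j),\qquad\tn z_j=\|\nabla z\|_{\Omega\cap8B_j}+\ell_j\|\Delta z\|_{\Omega\cap8B_j}.
\]
By Corollary \ref{C:N}, neighboring balls have comparable $N_j$, and $\tn{\bar\varphi}_j\le C\ell_j^{d/2}N_j$. Finally, set $\eta_t=\eta(t)^{1/2}$ for $t=KH$ and $\eta_t=\eta(t)$ for the other layers. By \eqref{eta},
\begin{equation}\label{sums}
\sum_t\eta_t\le CK^{-\mu/2},\qquad\sum_tt\eta_t^2\le CKH .
\end{equation}

\begin{lemma}\label{L:int}
If $z\in H^1_0(\Omega)$, $\Delta z\in L^2(\Omega)$ and $j\in\J_t$, then
\[
\|\nabla(z-I_hz)\|_{2B_j}+\ell_j^{-1}\|z-I_hz\|_{2B_j}\le C\eta_t\tn z_j .
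\]
\end{lemma}
\begin{proof}
The patches $\omega_T$ of the elements meeting $2B_j$ have diameter at most $\bar h=Ct\eta(t)$, which is small compared with $c_1t$. For $t\ge2KH$ the assertion follows from $H^2$ regularity at a flat boundary. For $t=KH$ we use that
\[
\|\nabla(z-I_hz)\|_T+h_T^{-1}\|z-I_hz\|_T\le C\|\nabla z-P\|_{\omega_T}\qquad\forall P\in\R^d .
\]
Divide $\R^d$ into cubes $Q$ of side $\bar h$. For the elements meeting $Q\cap2B_j$, let $P$ be the mean of $\nabla z$ over $3Q$. After squaring and summing, the right-hand sides are bounded by
\[
C\sup_{|e|\le3\sqrt d\,\bar h}\|\nabla z(\cdot+e)-\nabla z\|_{4B_j}^2 .
\]
By Lemma \ref{L:strip}, this is at most $C\eta(t)\tn z_j^2$.
\end{proof}

The following lemma shows that the decay of a dual solution compensates for the possible growth of $\bar\varphi$.

\begin{lemma}\label{L:dual}
Let $\chi\in L^2(\Omega)$ vanish outside $B_i$, with $\|\chi\|_\Omega=\ell_i^{-d/2}$, and let $z=z_\chi$. Then, for every layer,
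\[
\sum_{j\in\J_t}\ell_j^{d/2}N_j\tn z_j\le CtN_i .
\]
\end{lemma}
\begin{proof}
Put $x=x_i^*$, $R_k=2^k\ell_i$ and $Q_k=W(x,\ell_i)/W(x,R_k)$. Since $B_i\subset B(x,2\ell_i)$, Hardy's inequality gives $\|\nabla z\|_\Omega\le C\ell_i^{1-d/2}$. We first show that
\begin{equation}\label{tail}
\|\nabla z\|_{\Omega\setminus B(x,R_k/4)}\le CR_k^{1-d/2}Q_k\qquad(k\ge5).
\end{equation}
Let $V$ be a vector field which vanishes in $B(x,R_k/4)$, with $\|V\|_\Omega=1$, and let $v\in H^1_0(\Omega)$ solve $\Delta v=\dv V$. Then $\|\nabla v\|_\Omega\le1$, and $v$ is harmonic in $\Omega(x,R_k/4)$. By \eqref{bhp} and \eqref{W}, $|v|\le CR_k^{1-d/2}Q_k$ in $B_i$. As $(V,\nabla z)_\Omega=(v,\chi)_\Omega$ and $\|\chi\|_{L^1(\Omega)}\le C$, estimate \eqref{tail} follows.

For $k\ge0$, let $\J_{t,k}$ consist of the $j\in\J_t$ with $R_k\le|x_j-x|+\ell_i<2R_k$. For these indices $t\le\ell_j<2R_k$. The balls $8B_j$ and $B(x_j^*,\ell_j)$ lie in $B(x,6R_k)\cap\{\delta<4t\}$, a set of volume at most $CtR_k^{d-1}$. Lemma \ref{L:strip} for $\bar\varphi$ and \eqref{N} give
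\[
\sum_{j\in\J_{t,k}}\ell_j^dN_j^2\le CtR_k^{d-1}N(x,R_k)^2 .
\]
Lemma \ref{L:strip} for $z$ gives
\[
\sum_{j\in\J_{t,k}}\tn z_j^2\le CtR_k^{1-d}Q_k^2 .
\]
Indeed, for $k\le4$ we use the global bounds for $\nabla z$ and $\chi$, together with $Q_k\simeq1$. For $k\ge5$ the balls $8B_j$ lie outside $B(x,R_k/2)$. We cover their union by a bounded number of balls of radius $R_k/8$ whose doubles do not meet $B(x,R_k/4)$, and we use \eqref{tail}.

By the Cauchy--Schwarz inequality, the sum in the assertion is at most $Ct\sum_kN(x,R_k)Q_k$. Corollary \ref{C:N} completes the proof.
\end{proof}

\begin{lemma}\label{L:poll}
If $K$ is fixed large enough, then $\|e_h\|_{B_i}\le CH\ell_i^{d/2}N_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $X=\max_i\|e_h\|_{B_i}/(\ell_i^{d/2}N_i)$. Since the elements meeting $2B_j$ are small compared with this ball, the local energy estimate \cite[Theorem 3.4]{DGS} applies. It states that
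\[
\|\nabla e_h\|_{B_j}\le C\big(\|\nabla(\bar\varphi-I_h\bar\varphi)\|_{2B_j}+\ell_j^{-1}\|\bar\varphi-I_h\bar\varphi\|_{2B_j}+\ell_j^{-1}\|e_h\|_{2B_j}\big).
\]
By Lemma \ref{L:int}, the right-hand side is at most $C(\eta_t+X/t)\ell_j^{d/2}N_j$ for $j\in\J_t$. Choose $\chi$ as in Lemma \ref{L:dual} with $(e_h,\chi)_\Omega=\ell_i^{-d/2}\|e_h\|_{B_i}$. Galerkin orthogonality and Lemmas \ref{L:int} and \ref{L:dual} yield
\begin{align*}
\ell_i^{-d/2}\|e_h\|_{B_i}&=(\nabla e_h,\nabla(z-I_hz))_\Omega
\le C\sum_t\Big(\eta_t+\frac Xt\Big)\eta_t\sum_{j\in\J_t}\ell_j^{d/2}N_j\tn z_j\\
&\le CN_i\sum_t\big(t\eta_t^2+X\eta_t\big).
\end{align*}
In view of \eqref{sums}, $X\le CKH+CK^{-\mu/2}X$. For large $K$ the last term is absorbed.
\end{proof}

From here on $K$ is fixed, so that $\ell\simeq\varrho+H$ and $h_T\simeq\ell\,\eta(\ell)$ on $T$. Let $\phi_k\in Y_h$ be the nodal basis functions of the boundary nodes, and define
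\[
m_k=\int_\Gamma\phi_k,\qquad g_k=\frac{(\nabla R_h\bar\varphi,\nabla\phi_k)_\Omega-(f,\phi_k)_\Omega}{m_k},\qquad
u_h^*=\sum_k\Pi(g_k)\,\phi_k|_\Gamma .
\]
Thus $u_h^*\in U_h\cap U_{ad}$ is the projection of a mass lumped discrete normal derivative. It is used only for the analysis.

\begin{lemma}\label{L:flux}
For $x\in(\Gamma\setminus\Sigma)\cap\operatorname{supp}\phi_k$ we have $|\Pi(g_k)-\bar u(x)|\le C\eta(\ell(x))$. Consequently,
\begin{equation}\label{ustar}
\|\bar u-u_h^*\|_\Gamma\le C\|\eta(\ell)\|_\Gamma\le CH^{1/2},\qquad|\nabla_\Gamma u_h^*|\le C/\ell .
\end{equation}
\end{lemma}
\begin{proof}
Let $K'\ge K$ be a large constant. If $\varrho(x)\le K'H$, then $\eta(\ell(x))$ is bounded from below, and the first assertion is trivial. Otherwise let $r=c_0\varrho(x)$ and $\eta=\eta(\ell(x))$. In the half ball $\Omega(x,2r)$ the mesh is quasi-uniform, with size comparable to $r\eta$, and $\eta$ is small. Reflect this part of the mesh across $\Gamma$, and extend $\bar\varphi$ and $e_h$ as odd functions. The extension of $e_h$ satisfies Galerkin orthogonality in $B(x,r)$, because the even part of a test function contributes nothing and the odd part vanishes on $\Gamma$.

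The interior estimate of Schatz and Wahlbin \cite[Theorem 1.2]{SW} bounds $\|\nabla e_h\|_{L^\infty(B(x,r/4))}$ by a multiple of
\[
\|\nabla(\bar\varphi-v_h)\|_{L^\infty(B(x,r/2))}+r^{-1}\|\bar\varphi-v_h\|_{L^\infty(B(x,r/2))}+r^{-1-d/2}\|e_h\|_{B(x,r/2)}
\]
for any finite element function $v_h$. We take the Lagrange interpolant, and use \eqref{flat} and Lemma \ref{L:poll}. Since $H/r\le C\eta$, we find
\[
\|\nabla e_h\|_{L^\infty(\Omega(x,r/4))}\le C\eta\,(1+|g(x)|).
\]
By Green's formula, $m_kg_k=(g,\phi_k)_\Gamma-(\nabla e_h,\nabla\phi_k)_\Omega$. Moreover, $\|\nabla\phi_k\|_{L^1(\Omega)}\le Cm_k$, and \eqref{flat} controls the variation of $g$ on the support of $\phi_k$. Hence
\[
|g_k-g(x)|\le C\eta\,(1+|g(x)|),
\]
and \eqref{Pi} gives the first assertion.

The $\phi_k$ form a partition of unity on $\Gamma$, and $\|\eta(\ell)\|_\Gamma^2\le C\sum_tt\eta(t)^2\le CH$. This proves the first part of \eqref{ustar}. The second part holds because neighboring nodal values of $u_h^*$ differ by at most $C\eta(\ell)\le Ch_T/\ell$.
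\end{proof}

\begin{lemma}\label{L:state}
We have $\|\bar y-S_hu_h^*\|_\Omega\le CH^{1/2}$.
\end{lemma}
\begin{proof}
By \eqref{ustar} and the continuity of $S$, it suffices to estimate $(S-S_h)u_h^*$. The function $\ell u_h^*$ is Lipschitz on $\Gamma$, uniformly in $h$. Let $V$ be a Lipschitz extension to $\bar\Omega$ with the same constant. Comparison with the closest point of $\Sigma$ shows that $|V|\le C\ell$. Therefore the Lagrange interpolant $y_h^*$ of $V/\ell$ has the trace $u_h^*$ and satisfies $|\nabla y_h^*|\le C/\ell$. For $\|\chi\|_\Omega=1$ and $z=z_\chi$, the definitions of $S$ and $S_h$ give
\begin{equation}\label{dualstate}
((S-S_h)u_h^*,\chi)_\Omega=-(\nabla y_h^*,\nabla(z-R_hz))_\Omega\le C\|(\varpi\ell)^{-1}\|_\Omega\,\|\varpi\nabla(z-R_hz)\|_\Omega .
\end{equation}
Here we have inserted the weight $\varpi=((H/\ell)^\varepsilon+\ell^\varepsilon)^{-1}$, with a small $\varepsilon\in(0,\sigma/2)$, in order to avoid a logarithm. It satisfies $|\nabla\varpi|\le\varepsilon\varpi/\ell$.

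Let $v_h=R_hz-I_hz$, and let $v_h'\in Y_{0,h}$ be the Lagrange interpolant of $\varpi^2v_h$. The relative variation of $\varpi$ on an element $T$ is at most $C\varepsilon h_T/\ell$, so
\[
|\nabla v_h'-\varpi^2\nabla v_h|\le C\varepsilon\varpi^2\ell^{-1}\|v_h\|_{L^\infty(T)}\quad\mbox{on }T .
\]
Since $\ell\ge\delta$, Hardy's inequality for $\varpi v_h$ gives $\|\varpi v_h/\ell\|_\Omega\le C\|\varpi\nabla v_h\|_\Omega$ for small $\varepsilon$. With an inverse estimate we obtain
\[
\|\varpi^{-1}\nabla v_h'-\varpi\nabla v_h\|_\Omega\le C\varepsilon\|\varpi\nabla v_h\|_\Omega .
\]
Fix $\varepsilon$ with $C\varepsilon\le1/2$. The identity $(\nabla v_h,\nabla v_h')_\Omega=(\nabla(z-I_hz),\nabla v_h')_\Omega$ then implies $\|\varpi\nabla v_h\|_\Omega\le3\|\varpi\nabla(z-I_hz)\|_\Omega$.

Lemma \ref{L:strip} with $r=\operatorname{diam}\Omega$ shows that $\sum_{j\in\J_t}\tn z_j^2\le Ct$. By Lemma \ref{L:int} and \eqref{eta}, where $\sigma\le1$,
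\[
\|\varpi\nabla(z-R_hz)\|_\Omega^2\le C\sum_t\frac{t\eta_t^2}{(H/t)^{2\varepsilon}+t^{2\varepsilon}}\le CH\sum_t\big((H/t)^{\sigma-2\varepsilon}+t^{\sigma-2\varepsilon}\big)\le CH .
\]
Finally, $\|(\varpi\ell)^{-1}\|_\Omega^2\le C\sum_t((H/t)^{2\varepsilon}+t^{2\varepsilon})\le C$, and the assertion follows from \eqref{dualstate}.
\end{proof}

\begin{theorem}\label{T:fem}
Let $\Omega\subset\R^d$, $d\ge2$, be a Lipschitz polytope, let $\|y_\Omega\|_*<\infty$, and let the meshes satisfy \eqref{mesh} with $\mu\in(0,1]$, $\mu\ne1/2$. Then, for all sufficiently small $h$,
\[
\|\bar u-\bar u_h\|_{L^2(\Gamma)}+\|\bar y-\bar y_h\|_{L^2(\Omega)}\le CH^{1/2}=Ch^{\min\{1,\,1/(2\mu)\}} .
\]
The constant depends on $y_\Omega$ only through an upper bound for $\|y_\Omega\|_*$.
\end{theorem}
\begin{proof}
Let $v_h=\bar u_h-u_h^*$ have the nodal values $v_k$. The function $S_hv_h-\sum_kv_k\phi_k$ belongs to $Y_{0,h}$, and hence
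\[
\sum_km_kg_kv_k=(\nabla R_h\bar\varphi,\nabla S_hv_h)_\Omega-(f,S_hv_h)_\Omega=-(\bar y-y_\Omega,S_hv_h)_\Omega .
\]
The optimality condition of $(\mathrm P_h)$, tested with $u_h^*$, reads
\[
\nu(\bar u_h,v_h)_\Gamma+(\bar y_h-y_\Omega,S_hv_h)_\Omega\le0 .
\]
The nodal values of $\bar u_h$ lie in $[a,b]$, so the definition of $\Pi$ gives $g_kv_k\le\nu\Pi(g_k)v_k$. Together, these three relations imply
\[
\nu(\bar u_h,v_h)_\Gamma+(\bar y_h-\bar y,S_hv_h)_\Omega\le\nu\sum_km_k\Pi(g_k)v_k .
\]
Inserting $\bar u_h=u_h^*+v_h$, we arrive at
\[
\nu\|v_h\|_\Gamma^2+\|S_hv_h\|_\Omega^2\le\nu\sum_kv_k\big(\Pi(g_k)-u_h^*,\phi_k\big)_\Gamma+(\bar y-S_hu_h^*,S_hv_h)_\Omega .
\]
By Lemma \ref{L:flux}, the sum is at most $C(\eta(\ell),\sum_k|v_k|\phi_k)_\Gamma\le CH^{1/2}\|v_h\|_\Gamma$. By Lemma \ref{L:state}, the last term is at most $CH^{1/2}\|S_hv_h\|_\Omega$. Thus $\|v_h\|_\Gamma+\|S_hv_h\|_\Omega\le CH^{1/2}$. The same two lemmas and the triangle inequality finish the proof.
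\end{proof}

\begin{corollary}
In every Lipschitz polyhedron $\Omega\subset\R^3$, the error is $O(h^{1/2})$ on quasi-uniform meshes. For $1/3<\mu<1/2$ it is $O(h)$, and the meshes have $O(h^{-3})$ elements.
\end{corollary}
\begin{proof}
By \eqref{mesh}, the number of elements is at most $Ch^{-3}\int_\Omega\varrho^{-3(1-\mu)}$. The integral is finite for $\mu>1/3$.
\end{proof}

\section{Sharpness of the results}\label{sec:5}

In a particular domain the control can be smoother than the normal. This happens in polygons \cite{AMPR15}. Nevertheless, the conclusion of Corollary \ref{C:besov} cannot be improved for any choice of the indices, even for constant data.

\begin{theorem}
Let $\Omega\subset\R^2$ be bounded by a Jordan curve with Dini continuous normal. Take $-a=b=1$, $y_\Omega\equiv2$ and $\nu$ large enough. Then, for $0<s<1$, $2\le p\le\infty$ and $1\le m\le\infty$,
\[
\bar u\in B^s_{p,m}(\Gamma)\iff n\in B^s_{p,m}(\Gamma).
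\]
\end{theorem}
\begin{proof}
One implication is Corollary \ref{C:besov}. For the other one, let $\Phi$ map the unit disk conformally onto $\Omega$. Then $\log\Phi'$ is continuous in the closed disk \cite[Theorem 3.5]{Po}. The function $v=\bar\varphi\circ\Phi$ solves $-\Delta v=|\Phi'|^2f\circ\Phi$, and $-3\le f\le-1$. Hence $\partial_nv$ is H\"older continuous with every exponent below one, and it lies between two positive constants independent of $\nu$. Since $g\circ\Phi=\partial_nv/|\Phi'|$, the constraints are inactive for large $\nu$. On the unit circle we thus have
\[
\log|\Phi'|=\log\partial_nv-\log(\nu\,\bar u\circ\Phi).
\]
If $\bar u\in B^s_{p,m}$, then $\log|\Phi'|\in B^s_{p,m}$. Conjugation is bounded in this space, so $\arg\Phi'\in B^s_{p,m}$. It remains to note that $n(\Phi(e^{it}))=\exp(it+i\arg\Phi'(e^{it}))$.
\end{proof}

For example, $\log\Phi'(\zeta)=\varepsilon\sum_{k\ge1}k^{-3}\zeta^{2^k}$ with small $\varepsilon>0$ defines a $C^1$ domain in which $\bar u$ belongs to no space $H^s(\Gamma)$ with $s>0$.

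We turn to Theorem \ref{T:fem}. On quasi-uniform meshes, orders above $1/2$ are known in convex domains \cite{AMPR18,PV}. In the presence of a re-entrant edge, the order $H^{1/2}$ is the best one that holds uniformly for bounded data.

\begin{theorem}
Let $a\le0<b$, and let the polytope $\Omega$ have a $(d-2)$-dimensional edge with interior angle $\omega>\pi$. For every mesh \eqref{mesh} with small $h$ there is $y_\Omega$ with $\|y_\Omega\|_*\le C$ such that
\[
\inf_{u_h\in U_h}\|\bar u-u_h\|_\Gamma\ge C^{-1}H^{1/2}.
\]
\end{theorem}
\begin{proof}
Take cylindrical coordinates $(r,\vartheta,\xi'')$ at an interior point of the edge, and let $\lambda=\pi/\omega<1$. Let $\zeta_1(r)$ and $\zeta_2(\xi'')$ be fixed cut-off functions with small supports, equal to one near zero. With a small constant $c>0$, define
\[
\bar\varphi=-\frac{\nu b}\lambda(cH)^{1-\lambda}\zeta_1\zeta_2\,r^\lambda\sin(\lambda\vartheta),\qquad
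\bar u=\Pi(\partial_n\bar\varphi),\qquad y_\Omega=S\bar u+\Delta\bar\varphi .
\]
By Lemma \ref{L:opt}, $\bar u$ is the optimal control for this $y_\Omega$. We have $\|\Delta\bar\varphi\|_*\le C$, so $y_\Omega$ is bounded uniformly in $h$. The first part of Lemma \ref{L:flat} then gives $\|y_\Omega\|_*\le C$.

Where $\zeta_1\zeta_2=1$, the control is $\bar u=b\min\{1,(r/(cH))^{\lambda-1}\}$. This region contains at least $C^{-1}H^{2-d}$ boundary faces of the mesh which have a $(d-2)$-dimensional side on the edge. If $c$ is small, each of them has height at least $2cH$. After translation and scaling by $H$, these faces belong to a compact family of nondegenerate simplices, and $\bar u$ becomes a fixed function which is affine on none of them. Each face therefore contributes at least $C^{-1}H^{d-1}$ to $\|\bar u-u_h\|_\Gamma^2$.
\end{proof}

\end{document}
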